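\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}

\begin{center}
{\large\bf On time-dependent symmetries and linearizability\\ of systems of evolution equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider arbitrary analytic (1+1)-dimensional evolution systems of order $n\ge2$ whose leading matrix has distinct nonzero eigenvalues. A higher symmetry has one leading coefficient, a function of time, for each eigenvalue. We prove that three linearly independent leading coefficients in a single order $k>n$ force the system, extended by at most one potential, to admit a substitution into a linear system. If this happens for every eigenvalue, the system is linearizable. If the largest number of independent coefficients is two, the leading terms lie in the hereditary (Virasoro) algebra. Neither the number three nor the condition $k>n$ can be relaxed.
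\end{abstract}

\section{Introduction}

The known time-dependent symmetries of soliton equations are, as a rule, linear in $t$. Together with the time-independent ones they form the hereditary, or Virasoro, algebra, on which the mastersymmetry method rests \cite{fu}. It was remarked in \cite{mbcf} that higher powers of $t$ are usually absent for autonomous integrable equations in 1+1 dimensions. Such powers do occur for the Burgers equation \cite{vk} and for coupled systems of Burgers type \cite{sw}. It is natural to ask whether their presence always means that a linear equation is hidden in the problem.

The general results on this algebra are due to Sergyeyev \cite{s99}. The leading term of a symmetry is determined by functions of $t$, and he computed these functions for the commutator of two symmetries. His formula is of Virasoro type, but it allows arbitrary functions and does not tell which of them occur. In \cite{s00} he extended it to systems with nonlocal variables. He also showed there that suitable nontrivial canonical densities of low index fix the leading coefficients of high order symmetries up to constant factors. Linearizability, in its turn, has been deduced from higher symmetries by classifying equations of a fixed low order \cite{sv,msy} or polynomial ones \cite{swa,mnw}. The general criterion of Kumei and Bluman \cite{kb} needs an infinite-dimensional algebra of point or contact symmetries, which even the Burgers equation does not have.

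Here we answer the question for all the nondegenerate systems of \cite{s99}, with any number of components and of any order. We assume no polynomiality, homogeneity, time independence or integrability. Theorem~1 derives a linearizing substitution from finitely many symmetries. Theorem~2 and Corollary~1 describe the leading terms when there is no such substitution.

The proof uses formal diagonalization and canonical densities \cite{msy}. It also uses the idea that extra symmetries make resonant interactions vanish \cite{zs,swa,mn}, which we apply at a generic point of the jet space instead of at a constant solution. The statement is similar in spirit to the Coleman--Mandula theorem \cite{cm}.

\section{Basic definitions and known facts}

We study the system
\begin{equation}\label{eq}
\p u/\p t=F(x,t,u,u_1,\dots,u_n),\qquad u=(u^1,\dots,u^m),\quad n\ge2,
\end{equation}
where $u_j=\p^ju/\p x^j$. Throughout, the eigenvalues $\phi_1,\dots,\phi_m$ of $\Phi=\p F/\p u_n$ are distinct and nonzero. We call their labels \emph{branches}.

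All considerations are local and complex analytic. Let $U$ be a product of discs, one for each of the coordinates $x,t,u^\alpha_j$. Let $\K$ be the field of fractions of the holomorphic functions on $U$ that depend on finitely many coordinates. Finitely many times we shall replace finitely many discs by smaller ones, extending scalars in the objects already constructed. In particular, we assume $\phi_a^{1/n}\in\K$.

Let $D$ be the total $x$-derivative, $f_*=\sum(\p f/\p u_j)D^j$, $D_G=\sum D^j(G)\,\p/\p u_j$ and $D_t=\p/\p t+D_F$. A \emph{symmetry} is a solution $G\in\K^m$ of $D_tG=F_*G$. Symmetries form a Lie algebra $S$ under $\{G,H\}=D_GH-D_HG$, and $S^{(k)}$ consists of those of order at most $k$. For $G,H\in S$ we have \cite{o}
\begin{equation}\label{zc}
[D_t-F_*,D_G-G_*]=0,\qquad [D_G-G_*,D_H-H_*]=D_{\{G,H\}}-\{G,H\}_*.
\end{equation}

Let $\Psi$ be the skew field of formal series $X=\sum_{j\le k}f_jD^j$, $f_j\in\K$, with the usual degree and with $\res X=f_{-1}$. The residue of a commutator lies in $\im D$, and a series of degree $k>0$ has a $k$-th root once its leading coefficient has one \cite{o}. The ring $\K[D]$ is a left and right principal ideal domain, and $\Q\subset\Psi$ denotes its skew field of fractions. In expressions like $D_t(X)$ the derivation acts on the coefficients.

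There is a matrix series $T$ of degree $0$, with invertible leading coefficient, such that \cite{msy,s00}
\[
T^{-1}(D_t-F_*)T=D_t-\operatorname{diag}(F_1,\dots,F_m),\qquad F_a=\phi_aD^n+\cdots .
\]
We write $\pi_a$ for the rows of $T^{-1}$. Comparison of leading coefficients shows that
\begin{equation}\label{off}
D_t(X)=F_aX-XF_b,\quad a\ne b\qquad\Longrightarrow\qquad X=0 .
\end{equation}
By (\ref{zc}) and (\ref{off}), for $G\in S$ we get $T^{-1}(D_G-G_*)T=D_G-\operatorname{diag}(G_1,\dots,G_m)$, where
\begin{equation}\label{Ga}
D_t(G_a)-[F_a,G_a]=D_G(F_a),\qquad \{G,H\}_a=D_G(H_a)-D_H(G_a)+[H_a,G_a].
\end{equation}
Note that $\deg D_G(F_a)\le n$. If $\deg G_a\le k$ and $k\ge2$, the coefficient of $D^{n+k-1}$ gives $G_a=c(t)\phi_a^{k/n}D^k+\cdots$. We call $c$ the \emph{leading coefficient} of $G$ on the branch $a$ in order $k$. All such functions form a vector space $V_{a,k}$ over $\mathbb C$, and we put
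\[
\delta_a=\sup_{k>n}\dim V_{a,k}.
\]
For $G\in S^{(k)}$ the function $c\,\phi_a^{k/n}$ is just the eigenvalue of $\p G/\p u_k$ on the $a$-th eigenvector of $\Phi$.

We need Sergyeyev's formula \cite{s99,s00} on a single branch, so we recall its proof. A dot stands for $d/dt$.

\begin{lem}\label{ser}
Let $G,H\in S$ have leading coefficients $c,\tilde c$ on the branch $a$ in orders $k,l>n$. Then $\deg\{G,H\}_a\le k+l-n$, and the leading coefficient in this order is $(l\dot c\tilde c-kc\dot{\tilde c})/n$.
\end{lem}

\begin{proof}
Since $\deg[F_a,G_a]\le k$, successive subtraction of leading terms gives
\[
G_a=\sum_{j=k-n+2}^kc_j(t)F_a^{j/n}+\alpha F_a^{(k-n+1)/n}+\cdots,\qquad c_k=c.
\]
The coefficient of $D^k$ in (\ref{Ga}) yields $n\phi_a^{1/n}D\alpha=\dot c+(k/n)cD_t(\phi_a)/\phi_a$. Define $\tilde\alpha$ in the same way for $H$. Then
$[H_a,G_a]=(l\tilde cD\alpha-kcD\tilde\alpha)\phi_a^{(k+l-n+1)/n}D^{k+l-n}+\cdots$,
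and the other two terms of $\{G,H\}_a$ have lower degree.
\end{proof}

Next we fix the meaning of linearization. Take finitely many conservation laws $D_t\rho_i=D\sigma_i$ whose variational derivatives $\gamma_i=\delta\rho_i/\delta u$ are independent over $\mathbb C$. To \emph{add potentials} is to add coordinates $q_i$ with $Dq_i=\rho_i$, $D_tq_i=\sigma_i$. We keep the letter $\K$ for the larger field. Any finite family of conservation laws acquires potentials in this way, because a density with zero variational derivative is locally a total derivative.

Put $d_Vf=df-D(f)dx-D_t(f)dt$. The \emph{contact forms} make up the $\K$-span $\Omega$ of all $d_Vu^\alpha_j$ and $d_Vq_i$. We map $\Omega$ to the space of rows $\Psi^m$ by $d_Vf\mapsto f_*$, where $q_{i*}=D^{-1}\rho_{i*}$. The Lie derivatives along $D$ and $D_t$ become $R\mapsto D\circ R$ and
\[
\cD_tR=D_t(R)+RF_* .
\]
This map is injective. Indeed, a nonzero element of the kernel gives a relation $\sum f_iD^{-1}\circ\gamma_i=0$, so the $\gamma_i$ are dependent over the functions of $t$. They solve the adjoint linearized system, and so a shortest such relation can be taken with constant coefficients, a contradiction. Thus $\Omega\subset\Psi^m$ is a finitely generated torsion-free, hence free, $\K[D]$-module of rank $m$. Also $\cD_t\pi_a=F_a\pi_a$. By (\ref{off}), every $\cD_t$-stable $\Psi$-subspace of $\Psi^m$ is a sum of some of the lines $\Psi\pi_a$.

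Consider a linear system in independent variables $z_0,\dots,z_s$, written together with its differential consequences as
\begin{equation}\label{lin}
\p v^\mu/\p z_i=\ell^\mu_i(z,v)\equiv\ell^\mu_{i0}(z)+\sum_{\nu\ge1}\ell^\mu_{i\nu}(z)v^\nu,\qquad\mu=1,2,\dots
\end{equation}
Here the sums are finite, the cross derivatives agree identically, and all $v^\mu$ are expressed through finitely many of them and their derivatives. A \emph{linear factor} of (\ref{eq}) is a system (\ref{lin}) together with functions $z_0=t$, $z_1,\dots,z_s$, $v^1,v^2,\ldots\in\K$, possibly involving potentials, such that the $dz_i$ are independent and
\begin{equation}\label{om}
\omega^\mu=dv^\mu-\sum_i\ell_i^\mu(z,v)\,dz_i
\end{equation}
are linearly independent contact forms.

The span of the $\omega^\mu$ is stable under $D$ and $D_t$, since $d\omega^\mu=\sum dz_i\wedge\ell^\mu_{i\nu}\omega^\nu$. We say that the factor \emph{contains the branch} $a$ if $\pi_a\in\sum\Psi\omega^\mu$. The system (\ref{eq}) is \emph{linearizable} if some linear factor contains all branches, or, equivalently, if the $\omega^\mu$ span a subspace of finite codimension in $\Omega$. In that case, for a solution $V(z)$ of (\ref{lin}), the equations $v=V(z)$ cut out a finite-dimensional manifold tangent to $D$ and $D_t$. So $u$ is recovered from $V$ by ordinary differential equations.

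For $s=1$ a linear factor is an ordinary differential substitution into a (1+1)-dimensional linear system. The case $s>1$ resembles Tsarev's generalized hodograph method \cite{ts}. It arises, for instance, for the pair $u_t=u_2$, $w_t=w_2/w_1^2$, whose equations become linear in the variables $z_1=x$ and $z_2=w$ respectively.

\section{Structure of the algebra of symmetries}

Our main result is the following.

\begin{theo}\label{main}
Let $A$ be a nonempty set of branches with $\delta_a\ge3$ for $a\in A$. Then, after adding at most $|A|$ potentials, the system (\ref{eq}) has a linear factor containing all branches from $A$. In particular, if $\delta_a\ge3$ for all $a$, then (\ref{eq}) is linearizable.

The variables $z_1,\dots,z_s$ can be chosen among functions $y_b$ with $Dy_b=\phi_b^{-1/n}$. Hence $s\le m$, and $s=1$ if the ratios of the eigenvalues are constant.
\end{theo}

\begin{theo}\label{vir}
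For every branch, $\delta_a\in\{0,1,2,\infty\}$. If $\delta_a=2$, there is a local function $\tau(t)$ such that for all $k>n$ the space $V_{a,k}$ lies in the span of $K_k=\dot\tau^{-k/n}$ and $M_k=\tau\dot\tau^{-k/n}$. The bracket of Lemma~\ref{ser} is then that of the hereditary algebra:
\[
\{K_k,K_l\}=0,\qquad\{M_k,K_l\}=\frac ln\,K_{k+l-n},\qquad\{M_k,M_l\}=\frac{l-k}n\,M_{k+l-n}.
\]
\end{theo}

An element of $S^{(k)}/S^{(k-1)}$ is determined by its $m$ leading coefficients. If $F$ is independent of $t$, then $\p/\p t$ preserves $S^{(k)}$. Thus Theorem~\ref{main} has two immediate consequences.

\begin{cor}
If (\ref{eq}) has no linear factor, then $\dim S^{(k)}/S^{(k-1)}\le2m$ for all $k>n$.
\end{cor}

\begin{cor}
Let $F,G^0,G^1,G^2$ be independent of $t$. If $G^0+tG^1+t^2G^2$ is a symmetry of order $k>n$ and $\det\p G^2/\p u_k\ne0$, then (\ref{eq}) is linearizable.
\end{cor}

Theorem~\ref{main} is proved in Sections 4--6. First we show that three leading coefficients generate many more.

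\begin{lem}\label{grow}
Let $\delta_a\ge3$. Then there are three symmetries with independent leading coefficients on the branch $a$ in some order $k\ge2n$. Let these coefficients be holomorphic, with nonzero Wronskian, at $t_0$, and put $k_i=n+i(k-n)$. For $i\ge1$ and $0\le j\le i$, some linear combination $G^{i,j}$ of brackets of length $i$ of the three symmetries has, in order $k_i$, a leading coefficient vanishing at $t_0$ to order exactly $j$.
\end{lem}

\begin{proof}
Start with any $k>n$ for which $\dim V_{a,k}\ge3$. In length $1$ the vanishing orders $e=0,1,2$ occur. By Lemma~\ref{ser}, the order $j$ in length $i$ and the order $e$ in length $1$ give the order $j+e-1$ in length $i+1$, provided $jk\ne ek_i$. The pairs $(j,e)=(1,0),(2,0),(1,2)$ show that $0,1,2$ occur in every length. We may therefore start anew with $k\ge2n$.

Suppose that $0,\dots,i$ occur in length $i\ge2$. Then $e=0$ gives $0,\dots,i-1$ in length $i+1$. The pairs $(i,1)$ and $(i,2)$ give $i$ and $i+1$, because $k_i<ik<2k_i$.
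\end{proof}

\begin{proof}[Proof of Theorem~\ref{vir}]
The first claim follows from Lemma~\ref{grow}. Let $\delta_a=2$. By Lemma~\ref{ser}, $\mathfrak v=\bigoplus_{k>n}V_{a,k}E^{k/n}$ is a Lie algebra under the Poisson bracket with $\{t,E\}=1$. The change $(t,E)\mapsto(\tau(t),E/\dot\tau)$ preserves this bracket, and it can bring any nonzero homogeneous element to the form $E^\kappa$.

(i) \emph{If $f=E^\kappa$ and $g=c(\tau)E^\mu$ lie in $\mathfrak v$ and $c$ is a polynomial, then $\deg c\le1$.} Otherwise, applying $\ad f$, we may assume $\deg c=2$. Put $h=\{g,f\}$. For $N$ large compared with $i$, the element $(\ad g)^i(\ad h)^Nf$ has degree exactly $i$ in $\tau$. Its degree in $E$ is $\kappa+N(\kappa+\mu-2)+i(\mu-1)$. As $\kappa,\mu$ are rational, this number takes the same value for three such pairs $(i,N)$ with distinct $i$, contrary to $\delta_a=2$.

(ii) Let $f,g$ be a basis of a two-dimensional component, of degree $\kappa>1$. Then $h=\{f,g\}\ne0$, so $f,g$ are local coordinates. In them $\chi=h^2/2$ is homogeneous of degree $\nu=4-2/\kappa>2$. The algebra $\mathfrak v$ contains $\{f,h\}=\chi_g$ and $\{h,g\}=\chi_f$, and hence $h\chi_{ff}$, $h\chi_{fg}$, $h\chi_{gg}$. The last three have the same degree and must be dependent. After a linear change of $f,g$, either $\chi_{gg}=0$, or $\chi_{fg}=0$ and $\chi=\alpha f^\nu+\beta g^\nu$ with $\alpha\beta\ne0$. In the second case the elements
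\[
\{h,\chi_f\}=-\chi_g\chi_{ff},\qquad\{h,\chi_g\}=\chi_f\chi_{gg},\qquad\{f,h\chi_{gg}\}=\chi_g\chi_{gg}+2\chi\chi_{ggg}
\]
have the same degree and contain $f^{\nu-2}$, $f^{\nu-1}$, $f^\nu$ respectively. They are independent, which is impossible. So $(\ad f)^3g=h\chi_{gg}=0$. Choose $\tau$ so that $f=E^\kappa$. By (i), the component is spanned by $E^\kappa$ and $\tau E^\kappa$.

(iii) Put $\varepsilon=\kappa-1$. Now $\mathfrak v$ contains $E^{1+j\varepsilon}$ for all $j\ge1$. Up to nonzero factors, these elements act on coefficients as $d/d\tau$, while $\tau E^{1+\varepsilon}$ acts as $\tau\,d/d\tau+\mathrm{const}$. If $c(\tau)E^\mu\in\mathfrak v$, the component of degree $\mu+3\varepsilon$ therefore contains the coefficients $c',c'',\tau c''$, and then $c''',\tau c''',\tau^2c'''$. Thus $c'''=0$, and (i) completes the proof.
\end{proof}

\section{Explicit form of the linearized system}

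The next lemma says that on the branches in question all canonical densities but one are trivial.

\begin{lem}\label{dress}
Let $\dim V_{a,k}\ge2$ for infinitely many $k$. Then there is a local function $y$ with $Dy=\phi_a^{-1/n}$. Moreover, there is a series $W=e^q(1+w_1D^{-1}+\cdots)$, where the $w_j$ are local and $q$ is the potential of a local conservation law, such that
\[
W^{-1}(D_t-F_a)W=D_t-L,\qquad L=\p^n+D_t(y)\p,\qquad\p=\phi_a^{1/n}D .
\]
\end{lem}

\begin{proof}
Let $G_a$ have degree $k$ and leading coefficient $c$. Since $[D_t-F_a,\cdot\,]$ is a derivation, (\ref{Ga}) implies
\begin{equation}\label{rank}
\deg[D_t-F_a,G_a^{i/k}]\le n+i-k .
\end{equation}
At each step below we take $k$ so large that the right hand side is at most $-2$. Then $\res G_a^{i/k}$ is a conserved density. The root $c^{1/k}$ is adjoined algebraically; taking traces shows that this does not affect whether an element of $\K$ is a total derivative. We also use the following remark. If $e_1(t)h$ and $e_2(t)h$ are conserved densities and $e_1/e_2$ is not constant, then $(\dot e_1e_2-e_1\dot e_2)h$, and hence $h$, is a total derivative.

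For $i=-1$ the density is $c^{-1/k}\phi_a^{-1/n}$. There are two independent choices of $c$, so $\phi_a^{-1/n}=Dy$. The derivations $\p$ and $\tilde D_t=D_t-D_t(y)\p$ commute, and $\p y=1$, $\tilde D_ty=0$. We now expand series and take residues with respect to $\p$. Let $\mathcal P$ be the ring of polynomials in $y$ with coefficients depending on $t$. It is stable under $\p$, $\tilde D_t$ and integration in $y$.

Suppose that by conjugation $D_t-F_a$ has been brought to the form
\[
\tilde D_t-\p^n-h\p^{n-1-i}-\cdots,\qquad i\ge0,
\]
with local coefficients. We conjugate all $G_a$ in the same way, which preserves (\ref{rank}) and the leading coefficients. Let us remove $h$.

Let $i=0$ and $R=G_a^{1/k}=c^{1/k}(\p+g+\cdots)$. The coefficient of $\p^{n-1}$ in (\ref{rank}) gives $ng-h\in\mathcal P$. For any series $X$ the product $[X,R]R^{-1}=[XR^{-1},R]$ is a commutator. Hence $\tilde D_tg=\res(\tilde D_t(R)R^{-1})\in\im\p$, and so $\tilde D_th=\p\sigma$ with local $\sigma$. Define $q$ by $\p q=-h/n$, $\tilde D_tq=-\sigma/n$. Conjugation by $e^q$ removes $h$ and keeps all coefficients local.

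Let $i\ge1$ and $G_a^{i/k}=\sum r_j\p^j$. The coefficients of $\p^{n+i-2},\dots,\p^{n-1}$ in (\ref{rank}) do not involve $h$, and they give successively $r_{i-1},\dots,r_0\in\mathcal P$. The coefficient of $\p^{n-2}$ gives $nr_{-1}-ic^{i/k}h\in\mathcal P$. So $c^{i/k}h$ is conserved, and $h=\p w$ by the remark. Conjugation by $1-(w/n)\p^{-i}$ removes $h$. The product of all these factors converges as a formal series.
\end{proof}

\section{The second variation and its resonances}

By an \emph{$r$-symbol} we mean a formal sum $B=\sum_{j\le j_0}B_j(\xi_1,\dots,\xi_r)$, where the \emph{component} $B_j$ is a rational function over $\K$, homogeneous of degree $j$. Put $\zeta=\sum\xi_i$. For $X=\sum f_jD^j\in\Psi$ write $X(\xi)=\sum f_j\xi^j$ and set
\begin{equation}\label{comp}
X\circ B=\sum_{l\ge0}\frac1{l!}X^{(l)}(\zeta)D^l(B),\qquad
B\circ_iX=\sum_{l\ge0}\frac1{l!}\frac{\p^lB}{\p\xi_i^l}\,D^l(X)(\xi_i).
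\end{equation}
For polynomial symbols, which are the $r$-linear differential operators, these are the compositions with $X$ at the output and at the $i$-th argument. The associativity rules use only the Leibniz formula. Hence (\ref{comp}) defines one left and $r$ right actions of $\Psi$, all commuting.

Let $\T_r$ be the space of arrays $(B_{\alpha_1\dots\alpha_r})$ of $r$-symbols, $1\le\alpha_i\le m$. For a matrix series $X$ put $B[X]=B\circ_1X\cdots\circ_rX$. Define
\[
\cD_tB=D_t(B)+\sum_iB\circ_iF_*,\qquad\cD_GB=D_G(B)+\sum_iB\circ_iG_* ,
\]
the latter for local symbols only. The map $\omega_1\otimes\dots\otimes\omega_r\mapsto\prod\omega_i(\xi_i)$ embeds $\Omega^{\otimes r}$ into $\T_r$ and takes $D,D_t$ to $D\circ{}$, $\cD_t$. If the rows of the matrix $J$ form a $\K[D]$-basis of $\Omega$, then
\begin{equation}\label{pol}
B\in\Omega^{\otimes r}\iff B[J^{-1}]\text{ is a polynomial.}
\end{equation}

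\begin{lem}\label{tors}
For $r\ge2$ the space $\T_r$ has no nonzero $\cD_t$-stable $\Q$-subspace of finite dimension. Consequently, a $\K[D]$-linear map from a $\cD_t$-stable submodule of $\Omega$ to $\T_r$ that commutes with $\cD_t$ is zero.
\end{lem}

\begin{proof}
Otherwise $\sum X_j\circ\cD_t^jB=0$ for some $B\ne0$ and some $X_j\in\Q$, not all zero. Take a nonzero entry $(b_1,\dots,b_r)$ of $B[T]$. The top component of the relation says that $\zeta^{-n}\sum\phi_{b_i}\xi_i^n$ is algebraic over $\K$. But for $n,r\ge2$ this rational function is not constant.
\end{proof}

For $r=2$ we write $\xi,\eta$ instead of $\xi_1,\xi_2$. Let $F_{**}\in\T_2^m$ be the second Fr\'echet derivative, with entries $\sum(\p^2F^\alpha/\p u_i^\beta\p u_j^\gamma)\xi^i\eta^j$. Put $\cL=\cD_t-F_*\circ{}$ and $\cL_G=\cD_G-G_*\circ{}$. In terms of $T^{-1}\circ B[T]$ both operators act entry by entry. On the entry $(a;b,b')$ the operator $\cL$ raises the degree by $n$ and multiplies the top component by
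\[
\Delta=\phi_b\xi^n+\phi_{b'}\eta^n-\phi_a(\xi+\eta)^n\ne0 .
\]
Solving degree by degree, we see that $\cL$ is bijective. Thus there is a unique $\Gamma\in\T_2^m$ with
\begin{equation}\label{Gam}
\cL\Gamma=F_{**}.
\end{equation}
It has local coefficients and is symmetric in its two arguments. By (\ref{zc}), $[\cL,\cL_G]=0$ for $G\in S$. The second variation of $D_tG=F_*G$ reads $\cL G_{**}=\cL_GF_{**}$. Therefore
\begin{equation}\label{GamG}
\cL_G\Gamma=G_{**}\qquad\text{for all }G\in S .
\end{equation}
The zeros of $\Delta$ are the three-wave resonances. We now show that only the degenerate ones can produce poles.

\begin{lem}\label{res}
If $\delta_a\ge3$, the components of $\pi_a\circ\Gamma$ have no poles outside $\xi\eta(\xi+\eta)=0$.
\end{lem}

\begin{proof}
Suppose that the entry $(b,b')$ of $\pi_a\circ\Gamma[T]$ has another pole. Its denominators are products of factors of $\xi\eta\zeta\Delta$, and we may assume that $\Delta$ splits over $\K$. So the pole is on a line $\xi=z\eta$ with $z\in\K$, $z\ne0,-1$. Let $B_d$ be the highest component having this pole, and let $B$ be the entry with all higher components deleted. The operations (\ref{comp}) preserve regularity on this line. By (\ref{GamG}), for every $G\in S$ the symbol
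\begin{equation}\label{reg}
D_G(B)+B\circ_1G_b+B\circ_2G_{b'}-G_a\circ B
\end{equation}
is regular there. We shall show that this allows only linear growth of the algebra $\mathfrak g$ generated by the three symmetries of Lemma~\ref{grow}.

\emph{Step 1: freezing the coefficients.} Since $\mathfrak g$ has a countable basis, Baire's theorem gives a point $p\in U$ at which all coefficients in use are holomorphic. We may also require that at $p$ the distinct factors of $\xi\eta\zeta\Delta$ stay distinct, $B_d$ keeps its pole, and $\phi_a$ and the Wronskian of Lemma~\ref{grow} do not vanish. Put $t_0=t(p)$ and $z_0=z(p)$. Replace each coefficient $f$ by $\bar f=\sum(D^if)(p)\,\bar x^i/i!$. This turns $D$ into $\p/\p\bar x$.

Give $\xi$ and $\eta$ the weight $1$ and $\bar x$ the weight $-1$. The weight of a series is the largest weight of its terms, and it does not exceed the degree. The operations (\ref{comp}) add the weights of homogeneous terms. The top part of $\bar B$ is $B^0=B_d|_p$, of weight $d$, and it does not involve $\bar x$.

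\emph{Step 2: the upper bound.} For $G\in\mathfrak g$ let $w=w(G)$ be the largest of the weights of $\bar G_a,\bar G_b,\bar G_{b'}$. Suppose $w\ge1$. The parts of weight $w$ are finite sums $\sum_jg_{ij}\bar x^j\xi^{w+j}$, $i=a,b,b'$. The term $D_G(B)$ has weight at most $d$, so the part of (\ref{reg}) of weight $d+w$ is
\[
\sum_j\Bigl(g_{bj}\xi^{w+j}(\bar x+\p_\xi)^j+g_{b'j}\eta^{w+j}(\bar x+\p_\eta)^j-g_{aj}\zeta^{w+j}\bar x^j\Bigr)B^0 .
\]
It has no pole at $\xi=z_0\eta$. Let $j$ be the largest index that occurs, and let $l\ge1$ be the order of the pole of $B^0$. Put $\eta=1$. The vanishing of the coefficients of $\bar x^{j-i}(\xi-z_0)^{-l-i}$, $0\le i\le j$, means that
\[
g_{bj}z_0^{w+j}(X+Y)^j+g_{b'j}(X-z_0Y)^j-g_{aj}(1+z_0)^{w+j}X^j=0
\]
identically in $X,Y$. The three linear forms here are pairwise nonproportional, so their $j$-th powers are independent for $j\ge2$. Hence $j\le1$, and at most six constants $g_{ij}$ remain. Thus a subspace of $\mathfrak g$ whose nonzero elements satisfy $1\le w(G)\le w_0$ has dimension at most $6w_0$.

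\emph{Step 3: the lower bound.} Suppose that $\bar G_a$ has weight at most $0$. Differentiating the first equation (\ref{Ga}), we find by induction that $\overline{D_t^j(G_a)}$ has weight at most $jn$. If $G_a=c\,\phi_a^{k/n}D^k+\cdots$, then $D_t^j(c\,\phi_a^{k/n})$ vanishes at $p$ whenever $jn<k$. So $c^{(j)}(t_0)=0$ for all these $j$.

Now take a nontrivial linear combination $G$ of the symmetries $G^{i,j}$ of Lemma~\ref{grow} with $i\le N$. Let $i$ be the largest length involved. The leading coefficient of $G$ in order $k_i$ vanishes to some order $j\le i$, and $jn<k_i$. Hence $w(G)\ge1$. Also $w(G)\le CN$, where $C$ bounds the orders of the three generators. These combinations form a space of dimension greater than $N^2/2$, which contradicts Step~2 for large $N$.
\end{proof}

From now on $A$ is the set from Theorem~\ref{main}. Lemma~\ref{dress} applies to each $a\in A$ by Lemma~\ref{grow}, and we add the corresponding potentials to $\K$. Put $M=\Omega\otimes\Omega$.

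\begin{lem}\label{fin}
For $a\in A$ the symbol $\pi_a\circ\Gamma$ lies in the $\Psi$-span $\Psi M$ of $M$.
\end{lem}

\begin{proof}
Let $P=W^{-1}\pi_a$, so that $D_t(P)=LP-PF_*$. By (\ref{Gam}), the symbol $P\circ\Gamma$ solves
\begin{equation}\label{Yeq}
\cD_tY-L\circ Y=P\circ F_{**}.
\end{equation}
Put $\Xi=P\circ\Gamma[J^{-1}]$. By Lemma~\ref{res}, its poles lie on $\xi\eta\zeta=0$.

\emph{Step 1: there are no poles on $\xi\eta=0$.} Applying $d_V$ to the coefficients of a series in $D$, we obtain a series with coefficients in $\Omega$. For $\theta=(d_Vy)\p$ one has $d_V\p=[\theta,\p]$, and hence $d_VL=D_t(\theta)+[\theta,L]$. Apply $d_V$ to $D_t(P)=LP-PF_*$. It follows that $Y=\theta P-d_VP$ satisfies
\begin{equation}\label{Yeq2}
D_t(Y)+YF_*-LY=P\,d_VF_* .
\end{equation}
Call $j+\deg e$ the total degree of the term $eD^j$, where $e\in\Omega\subset\Psi^m$. Multiplication by $X\in\Psi$ on either side raises it by at most $\deg X$, and $D_t$ raises it by at most $n$. The $b$-th entry $Y_b=\sum e_jD^j$ of $YT$ is therefore such that $D_t(Y_b)+Y_bF_b-LY_b$ has total degree at most $C+n$, for some $C$.

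We claim that $\deg e_j\le C-j$. If $b\ne a$, the coefficient of $D^{j+n}$ in this expression is $(\phi_b-\phi_a)e_j$ plus terms in the $e_i$ with $i>j$. If $b=a$, the coefficient of $D^{j+n-1}$ is $-n\phi_aDe_j$, plus a $\K$-multiple of $e_j$, plus terms in the $e_i$ with $i>j$. Since $\deg De_j=\deg e_j+1$, the claim follows by descending induction.

Consequently, replacing $eD^j$ by $e(\xi)\eta^j$ turns $Y$ into a sum of homogeneous terms whose degrees are bounded above, each a power of $\eta$ times a Laurent series in $\xi/\eta$. The operations (\ref{comp}) make sense for such sums, and (\ref{Yeq2}) becomes (\ref{Yeq}). The solution is still unique, since $\Delta\ne0$. So $Y$ is the expansion of $P\circ\Gamma$ in powers of $\xi/\eta$. For $e\in\Omega$ the row $eJ^{-1}$ is a differential operator, and hence $Y[J^{-1}]$ has no negative powers of $\xi$. Thus $\Xi$ has no pole on $\xi=0$. By symmetry it has none on $\eta=0$, and its components lie in $\K[\eta,\zeta,\zeta^{-1}]$.

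\emph{Step 2: the powers of $\eta$ are bounded.} Consider the degree of the components in $\eta$ at fixed $\zeta$. It is not raised by $D_t$ or by left composition, and $\circ_iX$ raises it by at most $\deg X$. Look at the entry $(b,b')$ of (\ref{Yeq}) after applying $[T]$. If $(-1)^n\phi_b+\phi_{b'}\ne0$, the left hand side raises the $\eta$-degree by at most $n$, and $\Delta$ has $\eta$-degree $n$. Otherwise $\Delta$ has $\eta$-degree exactly $n-1$. In this case all $D^l(\phi_b)\xi^n+D^l(\phi_{b'})\eta^n$ have $\eta$-degree at most $n-1$. Moreover, $\p/\p\xi$ and $\p/\p\eta$ in (\ref{comp}) differ by an operator that lowers the $\eta$-degree. So the left hand side raises it by at most $n-1$.

In both cases the recursion for the components, which divides by $\Delta$ at each step, keeps the $\eta$-degree bounded. The same is then true for $\Xi$. Each entry of $\Xi$ is thus a finite sum $\sum X_i(\zeta)\eta^i=\sum X_i\circ\eta^i$ with $X_i\in\Psi$. By (\ref{pol}), $P\circ\Gamma\in\Psi M$, and it remains to compose with $W$.
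\end{proof}

\section{Construction of the linear factor}

We use $\Gamma$ as the Christoffel symbol of a connection. Define $\nabla\colon\Omega\to\T_2$ by
\[
\nabla(f\omega)=d_Vf\otimes\omega+f\nabla\omega,\qquad\nabla d_Vu_j=D^j\circ\Gamma,\qquad\nabla d_Vq_i=D^{-1}\circ\nabla d_V\rho_i .
\]
It commutes with $D$ by construction. Its commutator with $\cD_t$ is $\K[D]$-linear and vanishes on $d_Vu$, because $\nabla d_VF=F_{**}+F_*\circ\Gamma=\cD_t\Gamma$. Hence this commutator is zero. As $\Gamma$ is symmetric, $\nabla\omega$ minus its transpose is $d_V\omega$, with the convention $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. Put
\[
\Omega'=\{\omega\in\Omega:\ \nabla\omega\in M\}.
\]
This is a $\cD_t$-stable $\K[D]$-submodule.

\begin{lem}\label{big}
$\pi_a\in\Psi\Omega'$ for all $a\in A$.
\end{lem}

\begin{proof}
The space $\mathcal N=\Q M+\sum_\alpha\Q\Gamma^\alpha$ is $\cD_t$-stable by (\ref{Gam}). We claim that the natural map $\Psi\otimes_\Q\mathcal N\to\T_2$ is injective. By (\ref{pol}), the monomials $\eta^i$, placed in the various entries, give a $\K[D]$-basis of $M$ that is independent over $\Psi$. So the map is injective on $\Psi\otimes\Q M$, and its kernel has finite dimension over $\Psi$.

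Write the elements of the kernel as $\sum X_i\otimes B_i$, with the $X_i$ right independent over $\Q$. The $B_i$ that occur span the smallest subspace $\mathcal N_0$ such that $\Psi\otimes\mathcal N_0$ contains the kernel, and $\mathcal N_0$ is finite-dimensional. The kernel also contains $\sum D_t(X_i)\otimes B_i+\sum X_i\otimes\cD_tB_i$, so $\cD_tB_i\in\mathcal N_0$. By Lemma~\ref{tors}, $\mathcal N_0=0$, as claimed.

Let $N$ be the kernel of the map $\Q^m\to\mathcal N/\Q M$, $R\mapsto R\circ\Gamma$. Extending scalars to $\Psi$ and using the claim, we get $\Psi N=\{R\in\Psi^m:R\circ\Gamma\in\Psi M\}$. This space contains $\pi_a$ by Lemma~\ref{fin}. For $R\in N$, clearing denominators gives a nonzero $X\in\K[D]$ such that $XR$ is a differential operator and $XR\circ\Gamma\in M$. Then $XR\in\Omega'$. Hence $N\subset\Q\Omega'$.
\end{proof}

\begin{lem}\label{flat}
$\nabla\Omega'\subset\Omega\otimes\Omega'$, and the curvature of $\nabla$ on $\Omega'$ is zero.
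\end{lem}

\begin{proof}
For $\omega\in\Omega'$ write $\nabla\omega=\sum\alpha_i\otimes\beta_i$ with independent $\alpha_i$. Labelling the arguments by $1,2,3$, define the curvature as the element
\begin{equation}\label{curv}
\sum_i\bigl((d_V\alpha_i)(1,2)\,\beta_i(3)-\alpha_i(1)(\nabla\beta_i)(2,3)+\alpha_i(2)(\nabla\beta_i)(1,3)\bigr)
\end{equation}
of $\T_3$. As for any connection, it is well defined and $\K$-linear in $\omega$. It commutes with $D$ and $\cD_t$, so it vanishes by Lemma~\ref{tors}.

Apply $[J^{-1}]$ to (\ref{curv}). The components of the first two sums are polynomial in $\xi_1$, and hence so are those of the third. Compare the coefficients of the powers of $\xi_2$ and use the independence of the $\alpha_i$. We find that the components of $(\nabla\beta_i)[J^{-1}]$ are polynomial in the first variable. Since $\nabla\beta_i$ differs from its transpose by $d_V\beta_i\in M$, they are polynomial in the second variable too. Their degrees are bounded above, so $\nabla\beta_i\in M$ by (\ref{pol}).
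\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\Psi\Omega'=\bigoplus_{b\in A'}\Psi\pi_b$, where $A'\supset A$ by Lemma~\ref{big}. It suffices to find a basis of $\Omega'$ of the form (\ref{om}).

\emph{Step 1: the independent variables.} Let the column $\epsilon$ be a $\K[D]$-basis of $\Omega'$. Then $\cD_t\epsilon=C\epsilon$ and $\nabla\epsilon=\Theta\epsilon$, where $C$ and $\Theta$ are matrix differential operators with coefficients in $\K$ and in $\Omega$ respectively. The commutation of $\nabla$ with $\cD_t$ reads $d_VC=D_t(\Theta)+[\Theta,C]$.

Pass to the $\Psi$-basis $(\pi_b)_{b\in A'}=g\epsilon$, replacing $\Theta$ by $(d_Vg+g\Theta)g^{-1}$. The relation keeps its form, now with $C=\operatorname{diag}(F_b)$. As in (\ref{off}), the new $\Theta$ is diagonal. Let $\theta_bD^l$ be the leading term of its $b$-th entry. If $l>1$, the coefficient of $D^{l+n-1}$ gives $lD(\phi_b)\theta_b=n\phi_bD\theta_b$, which is impossible because $D$ raises the degree. So the entry is $\theta_bD+\cdots$, where now $\theta_b$ may be zero. The coefficient of $D^n$ gives
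\[
d_V\phi_b^{-1/n}=D\bigl(\phi_b^{-1/n}\theta_b\bigr).
\]
Since $D$ is injective on $M$, the form $\phi_b^{-1/n}\theta_b$ is $d_V$-closed. It is locally equal to $d_Vy_b$. Adding a function of $x,t$ to $y_b$, we achieve $Dy_b=\phi_b^{-1/n}$. Let $z_0=t,z_1,\dots,z_s$ be a maximal functionally independent subset of $t$ and the $y_b$, $b\in A'$. Complete it to a system of local coordinates by changing finitely many of the old ones.

\emph{Step 2: a parallel basis.} Put
\[
\DD\omega=dx\otimes D\omega+dt\otimes\cD_t\omega+\nabla\omega .
\]
By Lemma~\ref{flat} and the commutation of $\nabla$, $D$ and $\cD_t$, this is a flat connection on $\Omega'$. Moreover, $\DD\omega$ minus its transpose is $d\omega$.

Let $\Omega'_k$ be the finite-dimensional space of elements of degree at most $k$. For $\omega=\sum f_bD^k\pi_b+\cdots\in\Omega'_k$, Step~1 gives
\begin{equation}\label{higgs}
\DD\omega\equiv\sum_bf_b(dx+\theta_b)\otimes D^{k+1}\pi_b\equiv\sum_bf_b\phi_b^{1/n}dy_b\otimes D^{k+1}\pi_b ,
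\end{equation}
modulo $dt$ and modulo terms whose second factor has degree at most $k$. Hence along the fibres $z=\mathrm{const}$ the connection $\DD$ preserves each $\Omega'_k$. Call $\omega$ \emph{parallel} if $\DD\omega$ vanishes along these fibres. For such a form $\DD\omega=\sum dz_i\otimes\DD_i\omega$, where $\DD_i$ is the covariant derivative along $\p/\p z_i$. By flatness, the forms $\DD_i\omega$ are again parallel.

By (\ref{higgs}), a generic constant linear combination $\DD'$ of $\DD_1,\dots,\DD_s$ maps $\Omega'_k/\Omega'_{k-1}$ injectively to $\Omega'_{k+1}/\Omega'_k$. These spaces have dimension at most $m$, so the map is bijective for all $k$ starting from some $k_0$. The Frobenius theorem gives a local parallel basis of $\Omega'_{k_0}$. Applying powers of $\DD'$ to suitable elements of it, we extend it to a parallel basis $\omega^1,\omega^2,\dots$ of $\Omega'$. The coefficients of a parallel form in this basis depend only on $z$. Thus
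\begin{equation}\label{str}
\DD_i\omega^\mu=\sum_\nu\ell^\mu_{i\nu}(z)\omega^\nu,\qquad d\omega^\mu=\sum_idz_i\wedge\DD_i\omega^\mu .
\end{equation}

\emph{Step 3: the dependent variables.} By (\ref{str}), the $\omega^\mu$ are closed along the fibres. For the finitely many of them that lie in $\Omega'_{k_0}$, the Poincar\'e lemma gives $\omega^\mu=dv^\mu-\sum p_i^\mu dz_i$. For any $\omega^\mu$ of this form, (\ref{str}) implies $\sum dz_i\wedge(dp^\mu_i-\DD_i\omega^\mu)=0$. By Cartan's lemma,
\begin{equation}\label{car}
\DD_i\omega^\mu=dp_i^\mu-\sum_jp^\mu_{ij}dz_j,\qquad p^\mu_{ij}=p^\mu_{ji}.
\end{equation}
By induction all the $\omega^\mu$ have this form, without further shrinking of $U$, and the new functions $v^\mu$ are derivatives of the initial ones.

Comparing (\ref{str}) and (\ref{car}), we see that $p_i^\mu-\sum\ell^\mu_{i\nu}v^\nu$ is constant on the fibres. Denote it by $\ell^\mu_{i0}(z)$. This gives (\ref{om}). The part of the compatibility conditions of (\ref{lin}) that is linear in $v$ holds because the $\DD_i$ commute. The remaining part then follows from $p^\mu_{ij}=p^\mu_{ji}$.

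Finally, $Df=0$ implies $d_Vf=0$, so the kernel of $D$ consists of functions of $t$. If the ratios of the eigenvalues are constant, all $y_b$ are therefore functions of $t$ and of any one of them, and $s=1$.
\end{proof}

\section{Some examples and remarks}

First we note that every linear factor lies in $\Omega'$, whichever potentials are added. Indeed, the formula $\omega^\mu\mapsto\sum dz_i\otimes\ell^\mu_{i\nu}\omega^\nu$ defines a flat connection on the span of the forms (\ref{om}). Along $D$ and $D_t$ it coincides with the Lie derivatives, so its contact part $\nabla'$ commutes with them. By Lemma~\ref{tors}, $\nabla-\nabla'=0$. In particular, for a linearizable system each $d_Vu^\alpha$ has a nonzero $\K[D]$-multiple in $\Omega'$. Then $\Gamma^\alpha\in\Q M$, and \emph{$\Gamma$ has no poles outside $\xi\eta(\xi+\eta)=0$.}

This shows that Theorem~\ref{main} is sharp. Consider the triangular systems (cf.\ \cite{bsw})
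\begin{equation}\label{tri}
u_t=u_2,\qquad w_t=\tfrac12w_2+x^\gamma u^2 .
\end{equation}
The only nonzero entry of $\Gamma$ has the top component $4x^\gamma(\xi-\eta)^{-2}$. So (\ref{tri}) is not linearizable in the sense of Section~2, although its equations can be solved one after the other. For $\gamma=0$, direct substitution shows that
\[
G=\bigl(u_3,\ \tfrac14w_3+3uu_1\bigr)\qquad\text{and}\qquad tG+\tfrac12xF-(0,w_1)
\]
are symmetries. Thus $V_{a,3}$ contains $1$ and $t$ on both branches, and three leading coefficients cannot be replaced by two. For $\gamma=-3/2$ there is the symmetry
\[
t^2F+tx\,(u_1,w_1)+\tfrac14\bigl((x^2+2t)u,\ (2x^2+2t)w\bigr).
\]
Together with its $t$-derivatives it gives $1,t,t^2\in V_{a,2}$ on both branches. So the order $k=n$ must be excluded.

A system to which Theorem~\ref{main} applies is the Eckhaus system \cite{ce}
\[
u_t=u_2+2uD(uw)+u^3w^2,\qquad w_t=-w_2-2wD(uw)-u^2w^3 .
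\]
With the potential $Dq=uw$, the functions $v=ue^q$ and $\tilde v=we^q$ satisfy $v_t=v_2$ and $\tilde v_t=-\tilde v_2$. Let $X=(x+2tD)^jD^{k-j}$, $0\le j\le k$, and let $X^\dagger$ be its formal adjoint. The symmetry $(Xv,-X^\dagger\tilde v)$ changes $v\tilde v=D(e^{2q}/2)$ by the total derivative of a bilinear expression. It therefore induces a local symmetry in $u,w$, whose leading coefficients are proportional to $t^j$. Here $\delta_1=\delta_2=\infty$.

We do not claim the converse of Theorem~\ref{main}, since a linear system with variable coefficients need not have higher symmetries. For a branch with $\delta_a=1$ we have not determined the form of the leading coefficients. Systems with multiple or zero eigenvalues of $\Phi$, and nonlocal symmetries, are not covered by our proof.

\end{document}
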